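\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{conj*}{Conjecture}
\newtheorem*{rem}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sch}{\mathfrak{S}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rowspan}{rowspan}

\begin{document}

\title[Diagram varieties and interval positroid varieties]
{Short proofs for the classes of diagram varieties and interval positroid varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pattern of zeros in a matrix determines both a subvariety of a Grassmannian and a Specht module. Liu conjectured that the Schubert coefficients of the variety are the multiplicities of the irreducibles in the module. Pawlowski disproved this, but showed that the multiplicities are upper bounds when the pattern is the diagram of a permutation. We prove the upper bound for every pattern by estimating the rank of one matrix in two ways. The proof needs only Kleiman transversality and Young symmetrizers.

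We also give short proofs of Pawlowski's other two theorems. The counterexample is verified without a computer, and the stable class of an interval positroid variety is identified with a Stanley symmetric function without affine permutations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Diagram varieties}

Let $n=k+m$, and regard the space $M_{k,m}$ of complex $k\times m$ matrices as an open chart of the Grassmannian $\Gr_k(n)$ through $A\mapsto\rowspan[A\mid I_k]$. By a \emph{diagram} we mean a set of cells $D\subseteq[k]\times[m]$, where $[k]=\{1,\dots,k\}$. The matrices vanishing on $D$ form a linear space $X_D^\circ\subseteq M_{k,m}$. Its closure in $\Gr_k(n)$ is the \emph{diagram variety} $X_D$, which is irreducible of codimension $\#D$. For example, the Young diagram of a partition $\lambda$ gives a Schubert variety, with class $\sigma_\lambda=[X_\lambda]$.

The same data define a representation of the symmetric group $S_D$ \cite{JP}. In $\CC[S_D]$, let $R_D$ be the average of the permutations preserving every row of $D$. Let $C_D$ be the average of $\sgn(\pi)\pi$ over the permutations $\pi$ preserving every column. The \emph{Specht module} of $D$ is
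\[
Sp_D=\CC[S_D]\,C_DR_D .
\]
If $Sp_D\simeq\bigoplus_\lambda a_\lambda Sp_\lambda$, put $s_D=\sum_\lambda a_\lambda s_\lambda$. Write $\phi$ for the ring map from symmetric functions to $H^*\Gr_k(n)$ which takes $s_\lambda$ to $\sigma_\lambda$ if $\lambda\subseteq[k]\times[m]$, and to $0$ otherwise.

\begin{conj*}[Liu \cite{Liu}]
$[X_D]=\phi(s_D)$ for all $D$.
\end{conj*}

Pawlowski \cite{Paw} found by a computer calculation that the diagonal of a $4\times4$ square is a counterexample, and raised the question of the $5\times 5$ diagonal. B\'ezout's inequality disposes of both.

\begin{thm*}[Theorem~\ref{thm:counter}]
Liu's conjecture is false for $D=\{(1,1),\dots,(d,d)\}$ whenever $4\le d\le\min(k,m)$.
\end{thm*}

The \emph{Rothe diagram} of a permutation $w$ is $D(w)=\{(i,j): j<w(i),\ i<w^{-1}(j)\}$, and $s_{D(w)}$ is the Stanley symmetric function $F_w$ \cite{KP,RS}. Pawlowski proved that half of the conjecture survives for these diagrams: $\phi(F_w)-[X_{D(w)}]$ has nonnegative Schubert coefficients. He starts from the formula of Knutson, Lam and Speyer \cite{KLS} for the class of a positroid variety, applies a sequence of shifting degenerations to one such variety, and locates $X_{D(w)}$ in the limit. Our main purpose is to prove this bound directly. It turns out that the shape of the diagram plays no role.

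\begin{thm*}[Theorems~\ref{thm:bound} and~\ref{thm:rothe}]
For every diagram $D$, the Schubert coefficients of $\phi(s_D)-[X_D]$ are nonnegative integers. In particular this holds for $\phi(F_w)-[X_{D(w)}]$.
\end{thm*}

To my knowledge the statement for arbitrary $D$ is new. Its proof, in Section~\ref{sec:general}, can be read independently of the other sections. It computes no cohomology class and uses no degeneration. The points where $X_D$ meets a general Schubert variety index a square matrix of determinants. Geometry shows that this matrix is diagonal and invertible, and expanding the determinants shows that its rank is at most $a_\lambda$. The device is adapted from Belkale \cite{Bel}, who used it to produce independent tensor invariants from the points of an intersection of Schubert varieties; see also \cite[\S6.4]{BVW}.

\subsection{Stable classes of interval positroid varieties}

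Write $A_{[i,j]}$ for the submatrix of $A$ in columns $i,\dots,j$. An \emph{interval positroid variety} is an irreducible variety $\Sigma\subseteq\Gr_k(n)$ cut out by upper bounds on the ranks of such submatrices \cite{Knu10,Knu14}. Let $r_{ij}$ be the largest rank of $A_{[i,j]}$ for $\rowspan A\in\Sigma$. For $N\ge n$ put
\[
\Sigma^{(N)}=\{\rowspan A\in\Gr_k(N):\rank A_{[i,j]}\le r_{ij}\text{ for }1\le i\le j\le n\},
\]
so that $\Sigma^{(n)}=\Sigma$. The remaining theorem of \cite{Paw} gives a single formula for all of these classes.

\begin{thm*}[Theorem~\ref{thm:stable}]
There is a permutation $w$ with $[\Sigma^{(N)}]=\phi(F_w)$ for all $N\ge n$.
\end{thm*}

Pawlowski represents each class by an affine Stanley symmetric function, again by \cite{KLS}, and shows that these functions eventually become ordinary ones. We compute one equivariant class in $M_{k,n}$, where $N$ does not appear. The construction we use, stacking a matrix on top of an identity matrix, is Knutson's \cite[Theorem 1.8]{Knu10}. He used it to identify these rank loci with Kazhdan--Lusztig varieties.

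\section{Diagonal counterexamples}

We use B\'ezout's inequality \cite[Example 12.3.1]{FulIT}: if $G$ is an irreducible projective variety, the degrees of the irreducible components of any linear section of $G$ sum to at most $\deg G$. The section need not have the expected dimension. The loci $Y$ and $W$ below come from \cite[\S2]{Paw}.

\begin{thm}\label{thm:counter}
If $4\le d\le\min(k,m)$ and $D=\{(1,1),\dots,(d,d)\}$, then $[X_D]\ne\phi(s_D)$.
\end{thm}

\begin{proof}
Here $R_D=C_D=1$, so $Sp_D$ is the regular representation and $\phi(s_D)=\sigma_1^d$. Equality of the classes would therefore give $\deg X_D=\deg\Gr_k(n)$ in the Pl\"ucker embedding.

Write points of $\Gr_k(n)$ as $\rowspan[A\mid B]$ with $B$ square. Let $f_i$ be the determinant of $B$ with its $i$th column replaced by the $i$th column of $A$. This is a Pl\"ucker coordinate up to sign, and it equals $A_{ii}$ when $B=I_k$. Hence the linear section $Y=\{f_1=\dots=f_d=0\}$ meets the chart $M_{k,m}$ in $X_D^\circ$, and $X_D$ is a component of $Y$.

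But $Y$ also contains $W=\{\rank B\le k-2\}$, which has codimension $4$ and misses the chart. Since $X_D\setminus X_D^\circ$ has codimension greater than $d\ge4$, we have $W\not\subseteq X_D$. So $Y$ has a second component, and $\deg X_D<\deg\Gr_k(n)$.
\end{proof}

\section{Interval positroid classes from Schubert polynomials}

\subsection{Matrix Schubert varieties}

The \emph{Stanley symmetric function} of a permutation $w$ is $F_w=\sum x_{i_1}\cdots x_{i_\ell}$. The sum is over reduced expressions $w=s_{a_1}\cdots s_{a_\ell}$ and sequences $1\le i_1\le\dots\le i_\ell$ with $i_t<i_{t+1}$ whenever $a_t<a_{t+1}$. This agrees with the convention of \cite{Paw}. Keeping only the terms with $i_t\le a_t$ for all $t$ gives the \emph{Schubert polynomial} $\Sch_w$ \cite[Theorem 1.1]{BJS}. The following consequence is well known.

\begin{lem}\label{lem:stanley}
If $w(1)<\dots<w(k)$, then $\Sch_w(x_1,\dots,x_k,0,0,\dots)=F_w(x_1,\dots,x_k)$.
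\end{lem}

\begin{proof}
Suppose a term of $F_w(x_1,\dots,x_k)$ has $a_t<i_t$ for some $t$, and take the largest such $t$. Then $a_t<k$, so no reduced word of $w$ ends in $a_t$. As this letter cannot be commuted to the end, some $u>t$ has $a_u\le a_t+1$. Now $i_t\le i_u\le a_u\le a_t+1\le i_t$. Thus $i_t=i_u$ and $a_t<a_u$, which the definition of $F_w$ forbids.
\end{proof}

Let $\rho_{ab}(C)$ be the rank of the northwest $a\times b$ corner of a matrix $C$. These ranks are unchanged when $C$ is multiplied by invertible triangular matrices, lower on the left and upper on the right. We identify $w$ with the matrix having $1$'s in the cells $(i,w(i))$.

Let $C\in M_{p,q}$ have rank $q$. By Gaussian elimination there is a unique $w\in S_p$ such that $\rho_{ab}(C)=\rho_{ab}(w)$ for $a\le p$, $b\le q$, and such that the values $q+1,\dots,p$ occur in $w$ in increasing order. Call $w$ the \emph{permutation of $C$}.

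\begin{thm}[\cite{Ful92}, {\cite[Theorem A]{KM}}; see {\cite[Chapter 15]{MS}}]\label{thm:fulton}
For such $w$, the matrix Schubert variety
\[
Z_w=\{C\in M_{p,q}:\rho_{ab}(C)\le\rho_{ab}(w)\text{ for all }a\le p,\ b\le q\}
\]
is irreducible of codimension $\ell(w)$. Its equivariant class for the torus scaling the rows is $\Sch_w(x_1,\dots,x_p)$, where $x_i$ is the class of a coordinate hyperplane $\{C_{ij}=0\}$.
\end{thm}

\subsection{Stability}

For $A\in M_{k,n}$ put $\widehat A=\left[\begin{smallmatrix}A\\ I_n\end{smallmatrix}\right]\in M_{k+n,n}$. Clearing columns with the rows of $I_n$ shows that
\begin{equation}\label{eq:stack}
\rho_{k+i-1,\,j}(\widehat A)=
\begin{cases}
i-1+\rank A_{[i,j]}&\text{if }1\le i\le j,\\
j&\text{if }i>j.
\end{cases}
\end{equation}

\begin{prop}\label{prop:class}
Let $A_0\in M_{k,n}$ have rank $k$, put $r_{ij}=\rank\,(A_0)_{[i,j]}$, and assume that
\begin{equation}\label{eq:generic}
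\rho_{aj}(A_0)=\min(a,r_{1j})\qquad\text{for }a\le k,\ j\le n.
\end{equation}
Let $w\in S_{k+n}$ be the permutation of $\widehat{A_0}$. Then
\[
Y=\{A\in M_{k,n}:\rank A_{[i,j]}\le r_{ij}\text{ for all }i\le j\}
\]
is irreducible, with equivariant class $F_w(x_1,\dots,x_k)$.
\end{prop}

\begin{proof}
We have $A\in Y$ if and only if $\widehat A\in Z_w$. Indeed, by \eqref{eq:stack} the conditions on corners with at least $k$ rows say exactly that $A\in Y$. They imply the remaining conditions, since then $\rho_{aj}(A)\le\min(a,r_{1j})=\rho_{aj}(w)$ for $a<k$.

Let $G$ be the variety of pairs $(L,U)$ of $n\times n$ matrices with $L$ lower unitriangular and $U$ invertible upper triangular. Since $(L,U)\mapsto LU$ is an open embedding, so is
\[
M_{k,n}\times G\longrightarrow M_{k+n,n},\qquad
(A,L,U)\longmapsto
\begin{bmatrix}AU\\ LU\end{bmatrix}
=\begin{bmatrix}I_k&0\\0&L\end{bmatrix}\widehat A\,U .
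\]
The preimage of $Z_w$ is $Y\times G$, so $Y$ is irreducible. The map is equivariant for the torus scaling the first $k$ rows, acting trivially on $G$. Restricting the class of $Z_w$ to this open set, and then to $M_{k,n}\times\{(I_n,I_n)\}$, gives $[Y]=\Sch_w(x_1,\dots,x_k,0,\dots,0)$.

Finally, \eqref{eq:generic} says that for each $j\le n$ the indices $a\le k$ with $w(a)\le j$ are $1,\dots,r_{1j}$. As $r_{1n}=k$, we get $w(1)<\dots<w(k)$, and Lemma~\ref{lem:stanley} applies.
\end{proof}

\begin{thm}[Pawlowski \cite{Paw}]\label{thm:stable}
Let $\Sigma\subseteq\Gr_k(n)$ be an interval positroid variety. There is $w\in S_{k+n}$ such that, for all $N\ge n$, the variety $\Sigma^{(N)}$ is irreducible of class $\phi(F_w)$.
\end{thm}

\begin{proof}
As $\Sigma$ is irreducible, a general point $\rowspan A_0$ of $\Sigma$ attains all the ranks $r_{ij}$. Multiplying $A_0$ by a general element of $\GL_k$ arranges \eqref{eq:generic}. Take $Y$ and $w$ from Proposition~\ref{prop:class}. Then $Y\times M_{k,N-n}$ is an irreducible $\GL_k$-stable subvariety of $M_{k,N}$, with class
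\[
F_w(x_1,\dots,x_k)\in\ZZ[x_1,\dots,x_k]^{S_k}=H^*_{\GL_k}(M_{k,N}).
\]
Restricting to matrices of rank $k$ and dividing by $\GL_k$ turns this subvariety into $\Sigma^{(N)}$. On cohomology this operation sends the $x_i$ to the Chern roots of the dual tautological bundle, so it is $\phi$.
\end{proof}

\begin{rem}
The choice of defining conditions does not matter. Suppose another list of interval rank conditions cuts out $\Sigma$, and also cuts out an irreducible variety in $\Gr_k(N)$. That variety equals $\Sigma^{(N)}$, because the two agree on the open set where the first $n$ columns have rank $k$.

In \cite{Paw}, $\Sigma$ is indexed by a set $M$ of $n-k$ intervals with distinct left endpoints and distinct right endpoints. Then $r_{ij}$ is $j-i+1$ minus the number of members of $M$ inside $[i,j]$ \cite[Theorem 1.8]{Knu10}. By \eqref{eq:stack}, $w(k+a)=b$ for each $[a,b]\in M$, and the other values of $w$ appear in increasing order. For instance, $M=\{[2,2],[4,4]\}$ in $\Gr_2(4)$ gives $w=135264$, as in \cite{Paw}.
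\end{rem}

\section{Upper bounds for diagram classes}

\subsection{Arbitrary diagrams}\label{sec:general}

Fix a diagram $D$ and a partition $\lambda$ inside $[k]\times[m]$, each with $d$ cells. Let $a_\lambda$ be the multiplicity of $Sp_\lambda$ in $Sp_D$, and let $b_\lambda$ be the coefficient of $\sigma_\lambda$ in $[X_D]$. List the cells of $D$ as $(i_s,j_s)$ and those of $\lambda$ as $(p_t,q_t)$, where $s,t\in[d]$. For $g\in\GL_k$ and $h\in\GL_m$ define
\[
\theta(g,h)=\det\big(g_{i_sp_t}\,h_{q_tj_s}\big)_{s,t\in[d]} .
\]
Let $M_\lambda\subseteq M_{k,m}$ be the space of matrices supported on $\lambda$. Then $\theta(g,h)$ is the determinant of the map $M_\lambda\to\CC^D$ which records the entries of $g\xi h$ in $D$, for $\xi\in M_\lambda$. Therefore
\begin{equation}\label{eq:theta}
\theta(g,h)\ne0\quad\Longleftrightarrow\quad gM_\lambda h\cap X_D^\circ=0 .
\end{equation}

\begin{lem}\label{lem:algebra}
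Every matrix of the form $\big(\theta(g_\alpha,h_\beta)\big)_{\alpha,\beta}$ has rank at most $a_\lambda$.
\end{lem}

\begin{proof}
The lists of cells identify $S_D$ and $S_\lambda$ with $S_d$. Give $\CC[S_d]$ the bilinear form for which $S_d$ is an orthonormal basis. Expanding the determinant gives $\theta(g,h)=\langle u_g,v_h\rangle$, where
\[
u_g=\sum_{\pi\in S_d}\Big(\prod_s g_{i_s\,p_{\pi(s)}}\Big)\pi,
\qquad
v_h=\sum_{\pi\in S_d}\sgn(\pi)\Big(\prod_s h_{q_{\pi(s)}\,j_s}\Big)\pi .
\]
The first product is unchanged when $\pi$ is multiplied on the left by a row-preserving permutation of $\lambda$, or on the right by one of $D$. The second product behaves in the same way for columns. Hence $u_g=R_\lambda u_gR_D$ and $v_h=C_\lambda v_hC_D$. Multiplication by $R_\lambda$ or $R_D$ is self-adjoint, so
\[
\theta(g,h)=\langle u_g,\ R_\lambda C_\lambda\,v_h\,C_DR_D\rangle .
\]
The second argument always lies in $R_\lambda C_\lambda\,Sp_D$. This space has dimension $a_\lambda$, because the Young symmetrizer $R_\lambda C_\lambda$ has rank one on $Sp_\lambda$ and kills every other irreducible.
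\end{proof}

The next lemma is the analogue of Belkale's construction \cite{Bel}. All it uses about $X_D^\circ$ is that it is a linear space.

\begin{lem}\label{lem:geometry}
Some $b_\lambda\times b_\lambda$ matrix $\big(\theta(g_\alpha,h_\beta)\big)_{\alpha,\beta}$ is diagonal and invertible.
\end{lem}

\begin{proof}
Put $\mu_i=\lambda_{k+1-i}$ for $i\in[k]$, and take a general complete flag $E_\bullet$ in $\CC^n$. Let $\Omega$ be the Schubert cell of $k$-planes $V$ for which $\dim(V\cap E_j)$ jumps exactly at the indices $j=i+\mu_i$. It is smooth of dimension $d$, and the intersection number of $\overline\Omega$ with $X_D$ is $b_\lambda$ \cite[\S9.4]{FulYT}. By Kleiman's theorem on the transversality of a general translate \cite{Kle}, $\overline\Omega\cap X_D$ consists of $b_\lambda$ points, all lying in $\Omega\cap X_D^\circ$, and the intersection is transverse at each.

Write elements of $\CC^n$ as pairs of row vectors $(x,y)\in\CC^m\oplus\CC^k$. The $k$-plane of a matrix $A\in M_{k,m}$ is $\{(yA,y)\}$, the kernel of $(x,y)\mapsto x-yA$. So for $A,B\in\Omega\cap M_{k,m}$ the spaces
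\[
P_i(A)=\{y:(yA,y)\in E_{i+\mu_i}\},\qquad
Q_i(B)=\{x-yB:(x,y)\in E_{i+\mu_i}\}
\]
have dimensions $i$ and $\mu_i$, and they increase with $i$. Choose $g_A\in\GL_k$ so that each $P_i(A)g_A$ is spanned by the last $i$ coordinate vectors. Choose $h_B\in\GL_m$ so that its first $\mu_i$ rows span $Q_i(B)$ for each $i$. A matrix lies in $M_\lambda$ exactly when, for each $i$, its last $i$ rows are supported in the first $\mu_i$ columns. Thus
\[
T(A,B):=\{\xi\in M_{k,m}:P_i(A)\,\xi\subseteq Q_i(B)\text{ for all }i\}=g_AM_\lambda h_B .
\]
If $y\in P_i(A)$, then $yA-yB\in Q_i(B)$ by definition. That is,
\begin{equation}\label{eq:secant}
A-B\in T(A,B).
\end{equation}
The spaces $Q_i(B)$ have constant dimension, so they vary continuously with $B$. Letting $B$ tend to $A$ along a curve in $\Omega$, we see from \eqref{eq:secant} that $T(A,A)$ contains the tangent space of $\Omega$ at $A$. Both have dimension $d$, so they are equal.

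Now let $A$ and $B$ run over the $b_\lambda$ points of $\Omega\cap X_D^\circ$. If $A\ne B$, then $A-B$ is a nonzero element of $T(A,B)\cap X_D^\circ$. If $A=B$, transversality gives $T(A,A)\cap X_D^\circ=0$. By \eqref{eq:theta}, $\theta(g_A,h_B)\neq0$ precisely when $A=B$.
\end{proof}

\begin{thm}\label{thm:bound}
For every diagram $D\subseteq[k]\times[m]$, the Schubert coefficients of $\phi(s_D)-[X_D]$ are nonnegative integers.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:algebra} and~\ref{lem:geometry} give $b_\lambda\le a_\lambda$ for every $\lambda$.
\end{proof}

\begin{rem}
Schubert classes have positive degree. So Liu's conjecture holds for a given $D$ as soon as its two sides have the same degree, and the weak form of the conjecture discussed in \cite[\S2]{Paw} is equivalent to the strong form.
\end{rem}

\subsection{Permutation diagrams}

\begin{thm}[Pawlowski \cite{Paw}]\label{thm:rothe}
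For $w\in S_n$, the class $\phi(F_w)-[X_{D(w)}]\in H^*\Gr_n(2n)$ has nonnegative Schubert coefficients.
\end{thm}

Since $s_{D(w)}=F_w$ \cite{KP,RS}, this is the case $D=D(w)$ of Theorem~\ref{thm:bound}. So that none of our theorems depends on that identity, we close with a direct argument. It keeps Pawlowski's idea of degenerating a graph Schubert variety \cite[\S6]{KLS}, but replaces his shifts by a single dilation about the point $w$.

\begin{proof}
The matrix $A_0=[I_n\mid w]$ satisfies \eqref{eq:generic}. Downward row operations, rescaling of rows, and rightward column operations take
\[
\widehat{A_0}=\begin{bmatrix}I_n&w\\ I_n&0\\ 0&I_n\end{bmatrix}
\qquad\text{to}\qquad
\begin{bmatrix}I_n&0\\ 0&w\\ 0&0\end{bmatrix}.
\]
So the permutation of $\widehat{A_0}$ is $w$ shifted by $n$, whose Stanley symmetric function is $F_w$. Let $Y$ be as in Proposition~\ref{prop:class}. Intervals inside one block of columns impose no condition on $Y$, and columns $a+1,\dots,n+b$ of $[I_n\mid A]$ have rank $n-a+\rho_{ab}(A)$. Hence $[I_n\mid A]\in Y$ if and only if $A\in Z_w\subseteq M_{n,n}$. Pass to the Grassmannian as in Theorem~\ref{thm:stable}, and exchange the two blocks of coordinates. We find that the closure of $Z_w$ in $\Gr_n(2n)$ has class $\phi(F_w)$.

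For $t\neq0$ the map $A\mapsto(A-w)/t$ of the chart is induced by an element of $\GL_{2n}$. The closures of $(Z_w-w)/t$ therefore tend, as $t\to0$, to an effective cycle of class $\phi(F_w)$. If $L$ is lower triangular and $U$ is upper triangular, then $(I_n+tL)\,w\,(I_n+tU)\in Z_w$, so the support of this cycle contains $Lw+wU$. These sums are all the matrices supported on the cells $(i,j)$ with $i\ge w^{-1}(j)$ or $j\ge w(i)$; that is, they fill out $X_{D(w)}^\circ$. Since $X_{D(w)}$ has codimension $\ell(w)$, it is a component of the cycle. Removing one copy of it leaves an effective cycle, whose Schubert coefficients are nonnegative.
\end{proof}

\end{document}
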